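\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand\subsubsec[1]{\medskip\textbullet~\emph{#1.}~}
\def\pa{\partial}
\def\sm{\setminus}
\def\wh{\widehat}
\def\ve{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\SLE{\mathrm{SLE}}
\def\cA{\mathcal{A}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\WW{\mathcal{W}}
\def\X{\mathfrak{X}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{eg*}{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Completeness of radial SLE martingale-observables}
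\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Makarov showed that the correlation functions of a modified Gaussian free field, with a one-leg operator inserted, are martingale-observables for radial SLE. We prove the converse. For every $\kappa>0$, the martingale-observables are exactly the locally uniform limits of linear combinations of these correlation functions. The same holds for chordal SLE and for SLE with force points. For radial observables that are polynomial in the jet at the target point, no limit is needed.
\end{abstract}

\maketitle

\section{Introduction and results}

In this paper we show that conformal field theory accounts for all martingale-observables of radial SLE. The main theorem of Kang and Makarov \cite[Theorems~1.1, 1.2]{KM12} says that, after insertion of the one-leg operator, the correlation functions of the fields generated by a modified Gaussian free field are martingale-observables. Their paper ends with the observation that the multi-vertex fields do not give all solutions of It\^o's equation. We turn their theorem into an equivalence by proving that the closed span of the correlation functions is the whole space of martingale-observables. There is no restriction on $\kappa$, on the number of nodes, on the transformation law, or on the growth of the observable.

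\medskip The direct statement has since been extended to chordal and radial SLE with force points and spins \cite{KM21}, to the annulus \cite{BKT}, and to multiply connected domains \cite{ABK}. The closest converse known to us is due to Bauer and Bernard \cite{BB03}. They consider chordal martingales that are polynomials in the coefficients of the Loewner map at infinity, and obtain all of them (for generic $\kappa$) from the constant $1$ by an action of the Virasoro algebra. Kyt\"ol\"a \cite{Kytola} extended this action to variants of SLE and found that the resulting module need not contain all local martingales. There are also classification theorems for partition functions of commuting SLEs, e.g., \cite{FK,HW}. These concern systems with one null-vector equation for each marked boundary point. A martingale-observable satisfies only one such equation, and the solution space is in general infinite dimensional.

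\subsection{Marked domains and martingale-observables} \label{ss: MO}
We put the target point at $q=0$ and evaluate all fields in the identity chart. Functions and measures are complex valued.

\subsubsec{Marked domains} Let $\X$ be the set of pairs $x=(f,\lambda)$, where $f$ is univalent in the unit disc $\D$, $f(0)=0$, and $f'(0)=e^{-\lambda}$. We write
$$D=f(\D),\qquad w=f^{-1},\qquad \lambda=\log w'(0)=t-i\theta .$$
Thus $x$ is a marked domain $(D,p,0)$, where $p$ is the prime end $f(1)$, together with a branch of $\arg w'(0)$. The topology is that of locally uniform convergence of $f$ and convergence of $\lambda$. By the compactness of the class of normalized univalent functions, the sets
$$\X_R=\{|t|\le R,\ |\theta|\le R\}$$
are compact.

The \emph{orbit} of $x$ is the line $\{(f(e^{i\alpha}\,\cdot),\lambda-i\alpha):\alpha\in\R\}$. Along an orbit $D$ and $t$ are fixed, $p$ moves around the boundary, and $\theta$ is a coordinate. We call a subset of $\X$ \emph{convex} if it meets each orbit in an interval, possibly empty.

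\subsubsec{Radial SLE} Fix $\kappa>0$. Given $x\in\X$ and a standard Brownian motion $B$, put $\theta_t=\theta(x)+\sqrt\kappa B_{t-t(x)}$ for $t\ge t(x)$ and solve
\begin{equation} \label{eq: g}
\pa_tg_t=g_t\,\frac{e^{i\theta_t}+g_t}{e^{i\theta_t}-g_t},\qquad g_{t(x)}=e^{i\theta(x)}w .
\end{equation}
The maps $w_t=e^{-i\theta_t}g_t:D_t\to\D$ define a Markov process $X_t=(w_t^{-1},t-i\theta_t)$ in $\X$. It is jointly continuous in the time, the starting point, and the Brownian path. We denote its law and expectation by $\P_x$ and $\E_x$.

\subsubsec{Martingale-observables} For a compact set $K\subset\X$ let $T_K=\inf\{t:X_t\notin K\}$. A function $M\in C(K)$ is a \emph{martingale-observable on $K$} if $M(X_{t\wedge T_K})$ is a $\P_x$-martingale for every $x\in K$. These functions form a closed subspace $\HH(K)$ of $C(K)$. A continuous function on an open set $U$ is a martingale-observable if $M(X_t)$ is a local martingale until the exit from $U$, for every starting point in $U$. Equivalently, $M\in\HH(K)$ for all compact $K\subset U$.

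For fixed nodes $z_1,\dots,z_n$, an $n$-point martingale-observable in the sense of \cite{KM12} is a martingale-observable on the convex open set
\begin{equation} \label{eq: U}
U(z_1,\dots,z_n)=\{x\in\X:z_1,\dots,z_n\in D\}.
\end{equation}
Multivalued fields and boundary nodes are discussed in Subsection~\ref{ss: examples}.

\subsection{Correlation functions} \label{ss: corr}
Let $a=\sqrt{2/\kappa}$ and $b=a(\kappa/4-1)$. As in \cite{KM12}, $\wh\E$ denotes correlations with the one-leg operator inserted. The bosonic field $\Phi=\Phi_{(b)}$ then has mean and covariance
$$\wh\varphi=a\arg\frac{(1-w)^2}{w}-2b\arg\frac{w'}w,\qquad 2G(z,\zeta)=2\log\bigg|\frac{1-w(z)\overline{w(\zeta)}}{w(z)-w(\zeta)}\bigg|.$$
For distinct $z_j\ne0$, the $n$-point function
\begin{equation} \label{eq: npt}
\wh\E[\Phi(z_1)\cdots\Phi(z_n)],\qquad(n\ge0),
\end{equation}
is the coefficient of $r_1\cdots r_n$ in
\begin{equation} \label{eq: Wick}
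\exp\Big(\sum_jr_j\wh\varphi(z_j)+\sum_{j<k}2r_jr_kG(z_j,z_k)\Big).
\end{equation}
We regard it as a function of $x$. The branches are fixed by $\lambda$ and a choice of $\arg z_j$. This choice does not affect the linear span of the functions \eqref{eq: npt}.

\subsubsec{Rooted correlation functions} One can also place all the nodes at $q$. Insert in \eqref{eq: npt} a constant vertex field $\OO^{(0,0;\tau,-\tau)}$ of \cite{KM12}, $\tau\in\C$. Then delete from the mean and the covariance the multiples of $\arg z$, $\log|z|$, and $\log|z-\zeta|$, which do not depend on $x$. The result is regular at $z_1=\cdots=z_n=0$. We denote by $\MM$ the span of its Taylor coefficients there, over all $n$ and $\tau$, and call the elements of $\MM$ \emph{rooted correlation functions}. They are defined on all of $\X$ and have the explicit generating function \eqref{eq: gen}.

\subsection{Completeness} Our main theorem is the following.

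\begin{thm} \label{main U}
Let $\kappa>0$ and let $U\subset\X$ be open and convex, e.g., $U=U(z_1,\dots,z_n)$. A function on $U$ is a martingale-observable for radial $\SLE_\kappa$ if and only if it is a locally uniform limit of rooted correlation functions.
\end{thm}

We deduce it from a version for compact sets. In that version the set may have empty interior, and the functions \eqref{eq: npt} with nodes in an arbitrarily small disc suffice. A \emph{core} of a compact set $K$ is a connected open set $\Omega$ such that $0\in\Omega\subset D$ for all $x\in K$. By Koebe's theorem every compact set has a core.

\begin{thm} \label{main K}
Let $\kappa>0$, let $K\subset\X$ be compact and convex with a core $\Omega$, and let $V\subset\Omega\sm\{0\}$ be open and non-empty. Then both $\MM$ and the span of the functions \eqref{eq: npt} with $z_j\in V$ are dense subspaces of $\HH(K)$.
\end{thm}

\subsubsec{Force points} We call $y\ne0$ an \emph{admissible node} for $(K,\Omega)$ in two cases:
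\begin{itemize}
\item $y\in\Omega$;
\item $y\in\pa\D$, $\Omega$ contains all points of $\D$ near $y$, and $D\subset\D$, $w(y)\ne1$ for all $x\in K$.
\end{itemize}
Let $\OO$ be a rooted multi-vertex field with the neutrality condition and admissible nodes $y_j$; the definition is recalled in Subsection~\ref{ss: vertex}. If $Z=\wh\E\,\OO$ is positive up to a constant factor, then radial SLE weighted by $Z$ is SLE with force points $y_j$. All the processes $\SLE[\boldsymbol\beta]$ of \cite{KM21} arise in this way up to a time change, in particular chordal SLE and $\SLE_\kappa(\boldsymbol\rho)$; see also \cite{SW}. By Girsanov's theorem, $M$ is a martingale-observable on $K$ for the weighted process if and only if $MZ\in\HH(K)$. The next theorem is therefore the converse of \cite[Theorem~1.5]{KM21}.

\begin{thm} \label{main beta}
Let $K,\Omega,V$ be as in Theorem~\ref{main K}, let $\OO$ be as above with $y_j\notin V$, and let $M\in C(K)$. Then $MZ\in\HH(K)$ if and only if $M$ is a uniform limit on $K$ of linear combinations of the functions
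$$\wh\E[\OO\,\Phi(z_1)\cdots\Phi(z_n)]\big/\,\wh\E\,\OO,\qquad (n\ge0,\ z_j\in V).$$
\end{thm}

\subsubsec{Polynomial observables} Let $\PP$ be the algebra of functions on $\X$ generated by the derivatives $w^{(k)}(0)$, the powers $w'(0)^\alpha$ $(\alpha\in\C)$, $\log w'(0)$, and their complex conjugates. In this class the converse is exact, and there are no exceptional values of $\kappa$ or of the conformal dimensions at $q$.

\begin{thm} \label{main P}
Let $\kappa>0$. The martingale-observables that belong to $\PP$ are precisely the rooted correlation functions.
\end{thm}

\subsubsec{Simple curves} Convexity cannot just be dropped from Theorem~\ref{main K}, see Subsection~\ref{ss: examples}. For $\kappa\le4$ we determine the closure of $\MM$ on every compact set $K$. Put
$$\wh K=\{x\in\X:\P_x(X_t\in K\text{ for some }t)=1\}.$$

\begin{thm} \label{main simple}
Let $0<\kappa\le4$.
\begin{enumerate}
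\item[(a)] For every compact $K$, the set $\wh K$ is compact, and the closure of $\MM$ in $C(K)$ consists of the restrictions of the functions in $\HH(\wh K)$.
\item[(b)] Let $x\in\X$, $T>t(x)$, and $1\le r<\infty$. The variables $F(X_T)$, $F\in\MM$, are dense in the space of all $L^r(\P_x)$-functionals of the path up to time $T$. Hence every $L^r$-martingale of the SLE filtration on $[t(x),T]$ is a limit of martingales $F(X_t)$.
\end{enumerate}
\end{thm}

We do not know whether (a) holds for $\kappa>4$. This does not affect $n$-point observables, since the sets \eqref{eq: U} are convex. We do not treat multiply connected domains. Note also that the approximating fields need not have the nodes or the conformal dimensions of their limit.

\subsubsec{Remark on the method} We study the potential of a measure that annihilates $\MM$. This use of duality and Holmgren's theorem goes back to Malgrange \cite{Malgrange}, and our convexity is the analogue of Jones' condition in the Runge theorem for the heat equation \cite{Jones}. The description of a uniform closure by exit distributions follows Debiard--Gaveau \cite{DG} and Bliedtner--Hansen \cite{BH}. The reduction to nodes in $V$ is an argument of Reeh--Schlieder type \cite{RS61}. Theorem~\ref{main simple}(b) is a relative of the theorem that the free field determines the SLE coupled to it \cite{Dubedat,MS}, which we do not use. The main difficulty is that $\X$ is infinite dimensional, so the potential has to be localized uniformly over all finite jets at $q$.

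\section{Exponential observables} \label{sec: exp}

In this section we express the correlation functions in terms of exponential martingales of the rooted chiral boson. We then show that the fields with nodes in $V$ approximate all rooted correlation functions.

\subsection{The rooted boson} For $z,\zeta\in D$ define
\begin{gather*}
\ell(z)=\log\frac{w(z)}{e^\lambda z},\qquad
N(z)=-ia\log(1-w(z))+\frac{ia}2\ell(z)+ib\log\frac{zw'(z)}{w(z)},\\
\Gamma(z,\zeta)=\log\Big(e^\lambda\,\frac{1/w(z)-1/w(\zeta)}{1/z-1/\zeta}\Big),\qquad
H(z,\zeta)=-\log\big(1-w(z)\overline{w(\zeta)}\big).
\end{gather*}
The singularities are removable, and we choose the branches that vanish at $z=0$. We also put
$$N_0=a\theta,\qquad N(z)=\sum_{k\ge1}N_kz^k,\qquad \ell(z)=\sum_{k\ge1}c_kz^k .$$
Up to an additive term independent of $x$, $N$ is the observable of \cite[Subsection~4.4]{KM12}. We include the computation of its differential.

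\begin{lem} \label{Ito}
Let $u=w/(1-w)$. Along radial SLE,
\begin{gather*}
d\ell=2u\,dt,\qquad dN_0=\sqrt2\,dB,\qquad dN=\sqrt2\,u\,dB,\\
d\Gamma(z,\zeta)=2u(z)u(\zeta)\,dt,\qquad dH(z,\zeta)=2u(z)\overline{u(\zeta)}\,dt .
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{eq: g}, $d\log w=(1+2u)\,dt-i\sqrt\kappa\,dB$ and $d\lambda=dt-i\sqrt\kappa\,dB$. This gives $d\ell$ and $dN_0$. The derivative of $u$ with respect to $\log w$ is $u(1+u)$, so
\begin{align*}
d\log(zw'/w)&=2u(1+u)\,dt,\\
-d\log(1-w)&=\big(u(1+2u)-\tfrac\kappa2u(1+u)\big)\,dt-i\sqrt\kappa\,u\,dB .
\end{align*}
The drift of $N$ is $iu(1+u)(2a-a\kappa/2+2b)=0$, and $a\sqrt\kappa=\sqrt2$.

Write $u_1=u(z)$ and $u_2=u(\zeta)$. The formula for $d\Gamma$ follows from
$$d(e^\lambda/w)=-2e^\lambda(1+u)\,dt,\qquad \frac1{w(z)}-\frac1{w(\zeta)}=\frac{u_2-u_1}{u_1u_2}.$$
For $\rho=w(z)\overline{w(\zeta)}$ we have $d\log\rho=2(1+u_1+\bar u_2)\,dt$ and $\rho/(1-\rho)=u_1\bar u_2/(1+u_1+\bar u_2)$. This gives $dH$.
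\end{proof}

\subsection{Exponentials} \label{ss: exp}
Let $K$ be a compact set with a core $\Omega$. A \emph{linear observable} is a formal finite linear combination of $N_0$, $\pa^kN(z)$, and $\overline{\pa^kN(z)}$, where $k\ge0$ and $z\in\Omega$. Set
\begin{gather*}
\langle N_0,N_0\rangle=2t,\qquad\langle N_0,N(z)\rangle=\ell(z),\\
\langle N(z),N(\zeta)\rangle=\Gamma(z,\zeta),\qquad\langle N(z),\overline{N(\zeta)}\rangle=H(z,\zeta),
\end{gather*}
and extend this to a symmetric bilinear form commuting with conjugation and differentiation. By Lemma~\ref{Ito}, a linear observable $L$ is a local martingale, and $\langle L,L\rangle$ is its quadratic variation up to an additive constant. Therefore
\begin{equation} \label{eq: EL}
\EE(L):=\exp\big(L-\tfrac12\langle L,L\rangle\big)\in\HH(K).
\end{equation}
This is an entire $C(K)$-valued function of the coefficients of $L$, so its derivatives in these coefficients also lie in $\HH(K)$.

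\subsubsec{Boundary nodes} We also allow $L$ to contain terms $N(y)$, but not $\overline{N(y)}$, at admissible nodes $y\in\pa\D$. By reflection, $w$ extends to a neighborhood of $y$ that does not depend on $x\in K$. The extensions are uniformly bounded, because $|w(z)|\ge|z|$ in $D$ by Schwarz's lemma. By Vitali's theorem they depend continuously on $x$. Moreover $w'(y)\ne0$, $w(y)\ne1$, and distinct nodes have distinct images.

Let $L^\ve$ be obtained from $L$ by moving each boundary node $y$ to $(1-\ve)y$. The kernel $H$ is never evaluated at two boundary nodes. So for every linear observable $L'$ with nodes in $\Omega$,
\begin{equation} \label{eq: eps}
\EE(L^\ve+L')\to\EE(L+L'),\qquad\EE(L-L^\ve+L')\to\EE(L'),\qquad(\ve\to0),
\end{equation}
uniformly on $K$. In particular, \eqref{eq: EL} remains true with boundary nodes.

\subsection{Vertex fields} \label{ss: vertex}
A rooted multi-vertex field $\OO$ is given by charges $\sigma_j,\sigma_{j*}$ at distinct nodes $y_j$ and charges $\tau,\tau_*$ at $q$. We take $\sigma_{j*}=0$ at boundary nodes. The neutrality condition says that
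$$s:=i\Big(\tau+\sum\sigma_j\Big)=-i\Big(\tau_*+\sum\sigma_{j*}\Big).$$
Write $w_j=w(y_j)$ and $w_j'=w'(y_j)$. By \cite[Subsection~5.3]{KM12},
\begin{gather*}
\wh\E\,\OO=Z^+Z^-\prod_{j,k}(1-w_j\bar w_k)^{\sigma_j\sigma_{k*}},\\
Z^+=e^{\lambda\tau(\tau-a)/2}\prod_j(w_j')^{\sigma_j^2/2-b\sigma_j}\,w_j^{(b-a/2+\tau)\sigma_j}(1-w_j)^{a\sigma_j}\prod_{j<k}(w_j-w_k)^{\sigma_j\sigma_k},
\end{gather*}
and $Z^-$ is the same expression in $\bar\lambda,\bar w_j,\overline{w_j'},\sigma_{j*},\tau_*$. Wick's part of $\OO$ is $e^{\odot Y}$, where
$$Y=s\,\Phi_{(0)}(0)+\sum\big(i\sigma_j\Phi^+_{(0)}(y_j,0)-i\sigma_{j*}\overline{\Phi^+_{(0)}(y_j,0)}\,\big).$$
Here $\Phi_{(0)}$ is the centered field with covariance $2G$, and its chiral part satisfies
$$\E[\Phi^+_{(0)}(y,0)\Phi_{(0)}(z)]=\log\frac{1-w(y)\overline{w(z)}}{1-w(y)/w(z)}.$$
By Wick's formula, $\wh\E[\OO\,\Phi(z_1)\cdots\Phi(z_n)]/\wh\E\,\OO$ is computed from \eqref{eq: Wick} with $\wh\varphi(z)$ replaced by $\wh\varphi(z)+\E[Y\Phi_{(0)}(z)]$.

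We associate with $\OO$ the linear observable
$$L=sN_0+\sum\big(i\sigma_jN(y_j)-i\sigma_{j*}\overline{N(y_j)}\,\big).$$
With $h(z)=N_0+N(z)+\overline{N(z)}$, put
\begin{equation} \label{eq: Pn}
P_n(z_1,\dots,z_n)=\pa_{r_1}\cdots\pa_{r_n}\Big|_{r=0}\EE\Big(L+\sum r_jh(z_j)\Big),\qquad(z_j\in\Omega).
\end{equation}

\begin{lem} \label{span}
We have $\wh\E\,\OO=C\,\EE(L)$, where $C\ne0$ does not depend on $x$. If $n\ge0$ and the distinct points $z_j$ range over a set $V\subset\Omega\sm\{0,y_1,y_2,\dots\}$, then the functions $\wh\E[\OO\,\Phi(z_1)\cdots\Phi(z_n)]$ have the same span as the functions $P_n(z_1,\dots,z_n)$.
\end{lem}

\begin{proof}
Substitute
\begin{equation} \label{eq: eGamma}
e^{\Gamma(z,\zeta)}=\frac{e^\lambda z\zeta}{w(z)w(\zeta)}\,\frac{w(z)-w(\zeta)}{z-\zeta},\qquad e^{\Gamma(z,z)}=\frac{e^\lambda z^2w'(z)}{w(z)^2}
\end{equation}
in $\EE(L)$, and let $S=\sum\sigma_j$. The exponent of $w_j$ is $\sigma_j(b-a/2-S-is)$, and that of $e^\lambda$ is $(S+is)(S+is+a)/2$. Since $S+is=-\tau$, they agree with the exponents in $Z^+$. The exponents of $w_j'$, $1-w_j$, $w_j-w_k$, and $1-w_j\bar w_k$ agree by inspection. The factor $Z^-$ is checked in the same way, using $\sum\sigma_{j*}-is=-\tau_*$.

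The definitions and \eqref{eq: eGamma} also give
\begin{align*}
\wh\varphi(z)&=h(z)+(2b-a)\arg z,\\
2G(z,\zeta)&=-\langle h(z),h(\zeta)\rangle-2\log|z-\zeta|,\\
\E[\Phi^+_{(0)}(y,0)\Phi_{(0)}(z)]&=-\langle N(y),h(z)\rangle-\log(1-y/z).
\end{align*}
Since $h(0)=N_0$, we get $\wh\varphi(z)+\E[Y\Phi_{(0)}(z)]=h(z)-\langle L,h(z)\rangle+\psi(z)$ with $\psi$ independent of $x$. Hence $\wh\E[\OO\,\Phi(z_1)\cdots\Phi(z_n)]$ is the coefficient of $r_1\cdots r_n$ in
$$C\,\EE\Big(L+\sum r_jh(z_j)\Big)\exp\Big(\sum r_j\psi(z_j)-\sum_{j<k}2r_jr_k\log|z_j-z_k|\Big).$$
The last factor is an invertible power series that does not depend on $x$. So each of the two families is a linear combination of the other.
\end{proof}

For a constant vertex field we have $L=sN_0$, and $P_n$ is the regularized correlation function of Subsection~\ref{ss: corr}. Taking Taylor coefficients at the origin replaces each $h(z_j)$ by one of $N_0,N_k,\bar N_k$. Thus $\MM$ is the span of all derivatives in $s,\alpha_k,\beta_k$ of
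\begin{equation} \label{eq: gen}
\EE\Big(sN_0+\sum_{k\ge1}(\alpha_kN_k+\beta_k\bar N_k)\Big)
\end{equation}
at $\alpha=\beta=0$ and arbitrary $s\in\C$. By \eqref{eq: EL}, its elements are martingale-observables on $\X$.

\begin{prop} \label{RS}
Let $K$ be compact with a core $\Omega$, and let $\OO$ be a neutral rooted vertex field with admissible nodes. Let $V\subset\Omega\sm\{0,y_1,y_2,\dots\}$ be open and non-empty. The closed span in $C(K)$ of the functions $\wh\E[\OO\,\Phi(z_1)\cdots\Phi(z_n)]$, $z_j\in V$, contains $\MM$ and is contained in $\HH(K)$.
\end{prop}

\begin{proof}
The second inclusion follows from Lemma~\ref{span} and \eqref{eq: EL}. For the first, let $\mu$ be a measure on $K$ that annihilates these functions. By Lemma~\ref{span} and continuity, $\mu(P_n(z_1,\dots,z_n))=0$ on $V^n$.

The expression \eqref{eq: Pn} is linear in each $h(z_j)$. As a function of $z_j\in\Omega$, the contribution of $N_0$ is constant. The contributions of $N(z_j)$ and $\overline{N(z_j)}$ are holomorphic and anti-holomorphic, and both vanish at $0$. Since $\Omega$ is connected, the $\mu$-integrals of the three contributions vanish separately on all of $\Omega$. We apply this to one variable after another and differentiate in the $z_j$. It follows that $\mu$ annihilates \eqref{eq: Pn} with the $h(z_j)$ replaced by arbitrary linear observables with nodes in $\Omega$.

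Summing the Taylor series of $r\mapsto\EE(L+rL')$, we get $\mu(\EE(L+L'))=0$ for all $L'$ with nodes in $\Omega$. Replace $L'$ by $L'-L^\ve$ and use \eqref{eq: eps} to obtain $\mu(\EE(L'))=0$. By \eqref{eq: gen}, $\mu$ annihilates $\MM$. The Hahn--Banach theorem completes the proof.
\end{proof}

\section{Polynomial observables} \label{sec: poly}

We show that a rooted correlation function can have arbitrary polynomial values on a level set of $t$, and deduce Theorem~\ref{main P}. In Subsection~\ref{ss: spin} we estimate these functions when the spin at $q$ is large.

\subsection{Coordinates} The functions $t,\theta,c_1,c_2,\dots$ are continuous and separate the points of $\X$, so they generate its Borel $\sigma$-algebra. Two points lie on the same orbit if and only if they have the same $t$ and $c=(c_k)$. In particular, each $c_k$ is bounded when $t$ is bounded. The algebra $\PP$ is generated by $t,\theta,c_k,\bar c_k$, and the exponentials of linear forms in $t,\theta$.

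We give $c_k$ and $\bar c_k$ the \emph{weight} $k$. By Lemma~\ref{Ito}, $d\ell=2\sum_{m\ge1}e^{m\lambda}z^me^{m\ell}\,dt$. Hence
\begin{equation} \label{eq: vk}
dc_k=v_k\,dt,\qquad v_k=\sum_{m=1}^ke^{mt}e^{-im\theta}Q_{k,m}(c),
\end{equation}
where $Q_{k,m}$ is a homogeneous polynomial of weight $k-m$. The projection $\pi_n=(t,\theta,c_1,\dots,c_n)$ therefore maps $X_t$ to a diffusion in $\R^2\times\C^n$ with generator
\begin{equation} \label{eq: A}
\cA=\frac\kappa2\pa_\theta^2+\pa_t+\sum_{k\le n}\big(v_k\pa_{c_k}+\bar v_k\pa_{\bar c_k}\big).
\end{equation}
Every $M\in\PP$ satisfies $|M|\le Ce^{C|\theta|}$ when $t$ is bounded. So a martingale-observable in $\PP$ gives a true martingale:
\begin{equation} \label{eq: true}
M(x)=\E_xM(X_T),\qquad(t(x)\le T).
\end{equation}

\subsection{Interpolation} Let $\PP_0$ be the span of the functions $\theta^je^{\gamma\theta}P$, where $j\ge0$, $\gamma\in\C$, and $P$ is a monomial in $c,\bar c$.

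\begin{prop} \label{interp}
We have $\MM\subset\PP$. For every $T\in\R$, each element of $\PP_0$ agrees on $\{t=T\}$ with an element of $\MM$.
\end{prop}

\begin{proof}
The generating function \eqref{eq: gen} equals
$$e^{as\theta-s^2t}\exp\Big(\sum_k\alpha_k(N_k-sc_k)+\sum_k\beta_k(\bar N_k-s\bar c_k)-Q(\alpha,\beta)\Big).$$
Here $Q$ is a quadratic form independent of $s$, built from the Taylor coefficients of $\Gamma,\bar\Gamma$, and $H$. Give $e^\lambda,e^{\bar\lambda}$ degree $1$ and $c_k,\bar c_k$ degree $k$. Since $w=e^\lambda z\exp\sum c_kz^k$, the coefficient $N_k$ is a homogeneous polynomial of degree $k$ in these variables. The $(j,k)$-th coefficients of $\Gamma$ and $H$ are homogeneous of degree $j+k$. This shows that $\MM\subset\PP$.

For multi-indices $m,n$, let $E_{mn}(s)$ be the derivative $\pa_\alpha^m\pa_\beta^n$ of \eqref{eq: gen} at $\alpha=\beta=0$, and let $d=\sum k(m_k+n_k)$. By homogeneity,
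$$E_{mn}(s)=e^{as\theta-s^2t}\big(S_{mn}(s)+R_{mn}(s)\big).$$
Here $S_{mn}$ is a polynomial in $c,\bar c$ of pure weight $d$, and $R_{mn}$ is a polynomial in $e^\lambda,e^{\bar\lambda},c,\bar c$ of weight less than $d$ in $c,\bar c$. Both are polynomials in $s$. With $|m|=\sum m_k$,
$$(-s)^{-|m|-|n|}S_{mn}(s)\to c^m\bar c^{\,n},\qquad(s\to\infty).$$
Hence the $S_{mn}$ of weight $d$ form a basis of the polynomials of pure weight $d$ over the field $\C(s)$.

Given a monomial $P$ of weight $d$, choose rational functions $\rho_{mn}$ such that $\sum\rho_{mn}(s)S_{mn}(s)=P$. For $s_0\in\C$ and $j\ge0$ put
$$F=\operatorname*{Res}_{s=s_0}\ \frac{e^{s^2T}}{(s-s_0)^{j+1}}\sum\rho_{mn}(s)E_{mn}(s).$$
Whether or not the $\rho_{mn}$ have poles at $s_0$, this is a finite linear combination of derivatives of the $E_{mn}$ at $s_0$. So $F\in\MM$. On $\{t=T\}$, $F$ equals $(a\theta)^je^{as_0\theta}P/j!$ plus an element of $\PP_0$ of weight less than $d$. Induction on $d$ finishes the proof.
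\end{proof}

\begin{proof}[Proof of Theorem~\ref{main P}]
We already know that $\MM$ consists of martingale-observables in $\PP$. Let $M\in\PP$ be a martingale-observable. By Proposition~\ref{interp} there is $F\in\MM$ with $F=M$ on $\{t=0\}$. By \eqref{eq: true}, $F=M$ on $\{t\le0\}$. The dilation $(f,\lambda)\mapsto(e^{-r}f,\lambda+r)$ sends $(t,\theta,c_k)$ to $(t+r,\theta,e^{kr}c_k)$. Along it, $M-F$ is an entire function of $r$ which vanishes on a half-line. Hence $M=F$.
\end{proof}

\subsection{Large spin} \label{ss: spin}
It will be important that the exponent $R$ in \eqref{eq: est2} does not depend on $P$.

\begin{lem} \label{est}
Fix $T\in\R$, $R>0$, and a monomial $P$ in $c,\bar c$. There are a constant $C$ and functions $F_\eta\in\MM$ $(\eta\in\C)$ such that $F_\eta=e^{i\eta\theta}P$ on $\{t=T\}$, and on $\X_R$
\begin{align}
|F_\eta|&\le Ce^{C|\eta|}\qquad\text{if }(t-T)\Re\eta^2\le0,\label{eq: est1}\\
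|F_\eta|&\le Ce^{R|\eta|}\qquad\text{if }t\ge T\text{ and }\eta\in i\R.\label{eq: est2}
\end{align}
\end{lem}

\begin{proof}
Let $d$ be the weight of $P$. We look for a solution of $\cA F_\eta=0$ of the form
$$F_\eta=\sum\xi_{k,P'}(t)\,e^{i(\eta+k)\theta}P'.$$
The sum is over $k\in\Z$ and monomials $P'$ with $|k|+\operatorname{weight}(P')\le d$. By \eqref{eq: vk}, each term of $v_j\pa_{c_j}$ or $\bar v_j\pa_{\bar c_j}$ lowers the weight by some $m\ge1$ and changes $k$ by $\pm m$. The equation thus becomes a finite system
$$\xi'=(\Lambda_\eta-J(t))\,\xi,\qquad\Lambda_\eta=\operatorname{diag}\big(\tfrac\kappa2(\eta+k)^2\big).$$
The matrix $J(t)$ is strictly triangular, polynomial in $e^t$, and independent of $\eta$. We solve the system with the prescribed value at $t=T$. By triangularity the solution is an exponential polynomial in $t$, so $F_\eta\in\PP$. By It\^o's formula and Theorem~\ref{main P}, $F_\eta\in\MM$.

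Gronwall's inequality applied to $|\xi|^2$ gives, for $|t|\le R$,
$$|\xi(t)|\le C\exp\Big(\frac\kappa2\max_{|k|\le d}\big[(t-T)\Re(\eta+k)^2\big]\Big).$$
We have $|\Re(\eta+k)^2-\Re\eta^2|\le2d|\eta|+d^2$ for all $\eta$, and $\Re(\eta+k)^2\le d^2$ for $\eta\in i\R$. Finally, $|e^{i(\eta+k)\theta}P'|\le Ce^{R|\Im\eta|}$ on $\X_R$. Both estimates follow.
\end{proof}

\section{Approximation of martingale-observables} \label{sec: approx}

In this section $K\subset\X_R$ is compact and $\mu$ is a measure on $K$ that annihilates $\MM$. We define the \emph{potential} $\nu$ of $\mu$ by
$$\nu_T=\int_{\{t(x)\le T\}}\P_x(X_T\in\cdot\,)\,d\mu(x),\qquad\nu=\int_{-R}^\infty\nu_T\,dT .$$
The measure $\nu_T$ is carried by $\{t=T\}$, and $\nu$ has finite variation on each set $\{t\le T\}$. We first show that $\nu$ is carried by $\X_R$, and then that it is carried by $K$ if $K$ is convex. The latter property forces $\mu$ to annihilate $\HH(K)$.

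\subsection{Support of the potential} We use two classical theorems.

\subsubsec{Paley--Wiener--Schwartz theorem} If the Fourier transform of a finite measure on $\R$ extends to an entire function bounded by $Ce^{R|\Im\eta|}$, then the measure is carried by $[-R,R]$. See \cite[Theorem~7.3.1]{Hormander}.

\subsubsec{Holmgren's theorem} Let a distribution satisfy a homogeneous linear differential equation with real-analytic coefficients near a point. Suppose it vanishes on one side of a $C^1$ hypersurface which passes through that point and is non-characteristic there. Then it vanishes near the point. See \cite[Theorem~8.6.5]{Hormander}.

\begin{lem} \label{PW}
Each $\nu_T$ is carried by $\{|\theta|\le R\}$, and $\nu_T=0$ for $T\ge R$.
\end{lem}

\begin{proof}
Fix $T$ and a monomial $P$, and put $\Psi(\eta)=\nu_T(e^{i\eta\theta}P)$. Since $\theta$ has Gaussian tails under $|\nu_T|$, the function $\Psi$ is entire. It is bounded on $\R$. Let $F_\eta$ be as in Lemma~\ref{est}. By \eqref{eq: true} and $\mu(F_\eta)=0$,
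\begin{equation} \label{eq: Psi}
\Psi(\eta)=\int_{\{t\le T\}}F_\eta\,d\mu=-\int_{\{t>T\}}F_\eta\,d\mu .
\end{equation}
We use the first expression when $\Re\eta^2\ge0$ and the second when $\Re\eta^2\le0$. By \eqref{eq: est1}, $\Psi$ is of exponential type. By \eqref{eq: est2}, $|\Psi(\eta)|\le Ce^{R|\eta|}$ on $i\R$.

Apply the Phragm\'en--Lindel\"of principle to $e^{iR\eta}\Psi$ in the two upper quadrants and to $e^{-iR\eta}\Psi$ in the two lower ones. This gives $|\Psi(\eta)|\le Ce^{R|\Im\eta|}$. By the Paley--Wiener--Schwartz theorem, $\nu_T(\chi(\theta)P)=0$ for all continuous $\chi$ with compact support in $\R\sm[-R,R]$. This holds for every $P$, and the Stone--Weierstrass theorem gives the first claim. If $T\ge R$, then $\Psi=0$ by \eqref{eq: Psi}, and the same argument applies to all $\chi\in C_c(\R)$.
\end{proof}

\begin{prop} \label{support}
If $K$ is convex, then $\nu$ is carried by $K$.
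\end{prop}

\begin{proof}
Let $\mu^n,\nu^n$ be the images of $\mu,\nu$ under $\pi_n$. For $\phi\in C_c^\infty(\R^2\times\C^n)$, Dynkin's formula gives
$$\E_x\int_{t(x)}^\infty\cA\phi(\pi_nX_t)\,dt=-\phi(\pi_nx).$$
Hence $\cA^*\nu^n=-\mu^n$ in the sense of distributions, where $\cA^*$ is the transpose of \eqref{eq: A}. This operator has real-analytic coefficients and principal part $\frac\kappa2\pa_\theta^2$.

Write the points of $\R^2\times\C^n$ as $(y,\theta)$, where $y=(t,c_1,\dots,c_n)$. Let $O_n$ be the set of points $(y,\theta)$ such that the half-line $\{y\}\times[\theta,\infty)$ misses $\pi_nK$. It is open because $\pi_nK$ is compact. We claim that $\nu^n=0$ on $O_n$.

Suppose that $(y_0,\theta_0)\in O_n\cap\supp\nu^n$, and put $\psi=\theta-A|y-y_0|^2$. If $A$ is large, the compact set $\{\psi\ge\theta_0,\ \theta\le R\}$ is so close to the half-line from $(y_0,\theta_0)$ that it misses $\pi_nK$. By Lemma~\ref{PW}, this set contains $\supp\nu^n\cap\{\psi\ge\theta_0\}$. So $\psi$ attains its maximum over $\supp\nu^n$ at a point outside $\pi_nK$. Near this point $\cA^*\nu^n=0$, and $\nu^n$ vanishes on one side of the level surface of $\psi$. The surface is non-characteristic since $\pa_\theta\psi=1$. By Holmgren's theorem the point is not in $\supp\nu^n$. This contradiction proves the claim.

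The open sets $W_n=\pi_n^{-1}O_n$ increase with $n$. By the claim at level $m\ge n$, the restriction of $\nu$ to $W_n$ has zero image under $\pi_m$. Since the $\pi_m$ generate the Borel $\sigma$-algebra, $\nu$ vanishes on $W_n$. The same is true for the sets $W_n'$ defined with the half-lines $\{y\}\times(-\infty,\theta]$.

It remains to check that these sets cover $\X\sm K$. Let $x\notin K$. By convexity, one of the two closed half-orbits from $x$ misses $K$, say the one on which $\theta\ge\theta(x)$. Suppose $x$ lies in no $W_n$. Then there are $x_n\in K$ with the same $t,c_1,\dots,c_n$ as $x$ and with $\theta(x_n)\ge\theta(x)$. A limit point of the $x_n$ lies both in $K$ and on this half-orbit, which is impossible.
\end{proof}

\subsection{Balayage} The next lemma requires no smoothness of the observable and no regularity of the set.

\begin{lem} \label{balayage}
If $\nu$ is carried by a compact set $K'\supset K$, then $\mu(M)=0$ for all $M\in\HH(K')$.
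\end{lem}

\begin{proof}
Extend $M$ to a bounded continuous function on $\X$. Fix $T>\max_{K'}t$, let $\chi$ be the indicator of the open set $\{t<T\}\sm K'$, and put
$$A_t=\int_{t(x)}^t\chi(X_r)\,dr,\qquad M_n(x)=\E_x\int_{t(x)}^\infty M(X_t)\,ne^{-nA_t}\,dA_t .$$
Then $|M_n|\le\sup|M|$. By the Markov property and Fubini's theorem,
\begin{align*}
\E_x\int nM_n(X_r)\,dA_r&=\E_x\int M(X_t)\,ne^{-nA_t}\Big(\int_{t(x)}^tne^{nA_r}\,dA_r\Big)\,dA_t\\
&=\E_x\int nM(X_t)\,dA_t-M_n(x).
\end{align*}
Integrating against $\mu$, we get $\mu(M_n)=n\,\nu(\chi\cdot(M-M_n))=0$.

Let $x\in K$. We have $A_t=0$ for $t\le T_{K'}$, and $A_t>0$ for $t>T_{K'}$ by the continuity of the paths. So the measures $ne^{-nA_t}dA_t$ converge weakly to the unit mass at $T_{K'}$. Therefore $M_n(x)\to\E_xM(X_{T_{K'}})=M(x)$, and $\mu(M)=0$ by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main K} and \ref{main beta}]
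By Proposition~\ref{support} and Lemma~\ref{balayage}, every measure on $K$ that annihilates $\MM$ annihilates $\HH(K)$. By the Hahn--Banach theorem, $\MM$ is dense in $\HH(K)$. Proposition~\ref{RS} now shows that the functions $\wh\E[\OO\,\Phi(z_1)\cdots\Phi(z_n)]$, $z_j\in V$, span a dense subspace of $\HH(K)$. The case $\OO=1$ is Theorem~\ref{main K}. Theorem~\ref{main beta} follows on dividing by $Z=C\,\EE(L)$, which is continuous and has no zeros on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main U}]
A locally uniform limit of elements of $\MM$ lies in $\HH(K)$ for every compact $K\subset U$. Conversely, let $M$ be a martingale-observable on $U$. Choose increasing compact sets $K_n\subset U$ whose interiors cover $U$. Let $K_n'$ be the union of all orbit segments with both ends in $K_n$. This is a compact convex subset of $U$. By Theorem~\ref{main K} there are $F_n\in\MM$ with $|M-F_n|<1/n$ on $K_n'$.
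\end{proof}

\section{Simple curves and examples} \label{sec: simple}

For $\kappa\le4$ the present marked domain determines the past of the curve. We use this fact in place of Holmgren's theorem to prove Theorem~\ref{main simple}. The last subsection contains examples.

\subsection{Arbitrary compact sets} Consider a solution $(x_t)_{t_0\le t\le T}$ of \eqref{eq: g} with a continuous driving function. We call it a \emph{slit chain} if there is a proper continuous injection $\gamma:(t_0,T]\to D_{t_0}$ such that
$$D_t=D_{t_0}\sm\gamma(t_0,t],\qquad\gamma(t)=\lim_{\zeta\to1}w_t^{-1}(\zeta).$$
This property depends only on the increments of the driving function. For $\kappa\le4$, radial SLE is almost surely a slit chain. This is the theorem of Rohde and Schramm \cite{RS05}; see \cite[Chapter~6]{Lawler} for the radial case.

\begin{lem} \label{unzip}
Two slit chains with the same endpoint $x_T$ coincide on their common time interval.
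\end{lem}

\begin{proof}
The set of times at which the chains agree is closed. So it suffices to show that if they agree at a time $t$ later than both starting times, then they agree just before $t$.

Let $\gamma,\gamma'$ be the two curves. Take a disc $\Delta$ centered at $\gamma(t)=\gamma'(t)$ and contained in both initial domains. Then $\Delta\sm D_t$ is the part in $\Delta$ of either curve up to time $t$. For small $\ve$, the arc $\gamma[t-\ve,t]$ is therefore a subarc $\gamma'[t-\ve',t]$. Hence $D_{t-\ve}=D'_{t-\ve'}$, and $\ve=\ve'$ by comparison of the conformal radii. So the maps $g_{t-\ve}$ agree for all small $\ve$. By \eqref{eq: g} the driving functions agree modulo $2\pi$. They are continuous and equal at time $t$, so they agree.
\end{proof}

Fix $t_1<T$, and let $\WW$ be a Borel set of full Wiener measure whose paths $B|_{[0,T-t_1]}$ generate slit chains. By Lemma~\ref{unzip}, the continuous map
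\begin{equation} \label{eq: end}
\{t=t_1\}\times\WW\to\X,\qquad(x,B)\mapsto X_T
\end{equation}
is injective. By the Lusin--Souslin theorem it takes Borel sets to Borel sets.

\begin{proof}[Proof of Theorem~\ref{main simple}]
(a) Let $K\subset\X_R$, and let $\varpi(x)$ be the probability that SLE from $x$ never visits $K$. Avoiding $K$ is an open condition on $(x,B)$, so $\varpi$ is lower semicontinuous by Fatou's lemma. If $x\notin\X_R$, then with positive probability $|\theta_t|>R$ at all times $t\in[-R,R]$ at which the process is defined. Hence $\wh K=\{\varpi=0\}$ is a closed subset of $\X_R$.

Optional stopping at the first visit to $K$ gives $\max_{\wh K}|F|=\max_K|F|$ for $F\in\MM$. So a sequence in $\MM$ that converges uniformly on $K$ converges on $\wh K$ to an element of $\HH(\wh K)$.

Conversely, let $\mu$ be a measure on $K$ that annihilates $\MM$. By Lemma~\ref{balayage} and the Hahn--Banach theorem, it suffices to show that its potential is carried by $\wh K$. Take $t_1<T$ with $T>R$, and a Borel set $A\subset\{t=t_1\}$. Let $A'$ be the image under \eqref{eq: end} of the pairs in $A\times\WW$ whose chains avoid $K$. Consider SLE started at $x\in K$.

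If $t(x)>t_1$, then almost surely $X_T\notin A'$. Otherwise, by Lemma~\ref{unzip}, $x$ would lie on a chain avoiding $K$. If $t(x)\le t_1$, then, up to a null set, $X_T\in A'$ exactly when $X_{t_1}\in A$ and the process avoids $K$ from time $t_1$ on. By Lemma~\ref{PW} and the Markov property,
$$0=\nu_T(A')=\int_A\varpi\,d\nu_{t_1}.$$
Since $A$ is arbitrary, $\nu_{t_1}$ is carried by $\wh K$.

(b) Since \eqref{eq: end} is a Borel isomorphism onto its image, every functional of the path is almost surely a Borel function of $X_T$. Let $m$ be the law of $X_T$, and suppose that $\phi$ in the dual of $L^r(m)$ annihilates $\MM$. By Proposition~\ref{interp}, the finite measure $\phi\,dm$ annihilates $e^{i\eta\theta}P$ for all real $\eta$ and all monomials $P$. By uniqueness of the Fourier transform and the Stone--Weierstrass theorem, $\phi=0$. This proves the density. The last assertion follows from \eqref{eq: true} by taking conditional expectations.
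\end{proof}

\subsection{Examples} \label{ss: examples}

\begin{eg*}[Multivalued fields]
A multivalued function of the points $w_j=w(z_j)$, such as a screening integral, has a continuous branch on $U(z_1,\dots,z_n)$. Indeed, the paths $e^\lambda f(rw_j)/r$ and $e^{(1-r)\lambda}z_j$, $0\le r\le1$, deform $(w_j)$ first to $(e^\lambda z_j)$ and then to $(z_j)$. So the map $x\mapsto(w_j)$ is null-homotopic in the configuration space of $\C\sm\{0\}$. The inclusion of the configuration space of $\D\sm\{0\}$ is a homotopy equivalence, so the map lifts to the universal cover of that space. The branches of $\log w'(z_j)$ are fixed by $\lambda$. Thus Theorem~\ref{main U} covers the multivalued martingale-observables as well.
\end{eg*}

\begin{eg*}[Boundary nodes]
Let $y_j\in\pa\D\sm\{1\}$ with $\arg y_j\in(-2\pi,0)$. Let $\Omega\subset\D$ be a domain containing $0$, the interior nodes, and the points of $\D$ near each $y_j$. If $\Omega\subset D\subset\D$, then $w(y_j)=e^{i(\vartheta_j-\theta)}$, where $\vartheta_j=\arg y_j+\Im\ell(y_j)$ is continuous in $x$ and constant on orbits. So the sets
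$$K=\{x:\ \Omega\subset D\subset\D,\quad|\theta|\le R,\quad\vartheta_j+\ve\le\theta\le\vartheta_j+2\pi-\ve\ \text{ for all }j\}$$
are compact and convex, and the $y_j$ are admissible nodes. Every initial piece of SLE in $(\D,1,0)$ that ends before a node is swallowed lies in such a set. Theorems~\ref{main K} and \ref{main beta} therefore apply to observables with boundary nodes. For one node $y$ with $\sigma=2b-a$ and $\tau=\tau_*=a/2-b$, the weighted process is chordal $\SLE_\kappa$ aimed at $y$.
\end{eg*}

\begin{eg*}[Limits are necessary]
Let $\chi(t)=e^{-1/t^2}$ for $t<0$ and $\chi(t)=0$ for $t\ge0$. Tychonoff's function
$$M=\sum_{n\ge0}\Big(-\frac2\kappa\Big)^n\chi^{(n)}(t)\frac{\theta^{2n}}{(2n)!}$$
satisfies $\pa_tM+\frac\kappa2\pa_\theta^2M=0$, so it is a martingale-observable on $\X$. By Theorem~\ref{main U} it is a limit of rooted correlation functions. It is not one of them, since it is not analytic along dilations.
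\end{eg*}

\begin{eg*}[A non-convex set]
Let $K$ be the union of $\pa\X_1$ and an interior point $x_0$ of $\X_1$. The process started at $x_0$ leaves $K$ immediately, so the indicator of $x_0$ belongs to $\HH(K)$. It is not in the closure of $\MM$, because $|F(x_0)|\le\max_{\pa\X_1}|F|$ for all $F\in\MM$ by optional stopping.
\end{eg*}

\begin{thebibliography}{99}

\bibitem{ABK} T.~Alberts, S.-S.~Byun, and N.-G.~Kang, \emph{Conformal field theory of Gaussian free fields in a multiply connected domain}, arXiv:2407.08220.

\bibitem{BB03} M.~Bauer and D.~Bernard, \emph{SLE martingales and the Virasoro algebra}, Phys. Lett. B \textbf{557} (2003), 309--316.

\bibitem{BH} J.~Bliedtner and W.~Hansen, \emph{Simplicial cones in potential theory II (approximation theorems)}, Invent. Math. \textbf{46} (1978), 255--275.

\bibitem{BKT} S.-S.~Byun, N.-G.~Kang, and H.-J.~Tak, \emph{Conformal field theory for annulus SLE: partition functions and martingale-observables}, arXiv:1806.03638.

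\bibitem{DG} A.~Debiard and B.~Gaveau, \emph{Potentiel fin et alg\`ebres de fonctions analytiques I}, J. Funct. Anal. \textbf{16} (1974), 289--304.

\bibitem{Dubedat} J.~Dub\'edat, \emph{SLE and the free field: partition functions and couplings}, J. Amer. Math. Soc. \textbf{22} (2009), 995--1054.

\bibitem{FK} S.~M.~Flores and P.~Kleban, \emph{A solution space for a system of null-state partial differential equations: Part 3}, Comm. Math. Phys. \textbf{333} (2015), 597--667.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{HW} C.~Huang and H.~Wu, \emph{Classification of commutation relation for multi-radial SLE}, arXiv:2609.19739.

\bibitem{Jones} B.~F.~Jones, Jr., \emph{An approximation theorem of Runge type for the heat equation}, Proc. Amer. Math. Soc. \textbf{52} (1975), 289--292.

\bibitem{KM12} N.-G.~Kang and N.~G.~Makarov, \emph{Radial SLE martingale-observables}, arXiv:1208.2789.

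\bibitem{KM21} N.-G.~Kang and N.~G.~Makarov, \emph{Conformal field theory on the Riemann sphere and its boundary version for SLE}, arXiv:2111.10057.

\bibitem{Kytola} K.~Kyt\"ol\"a, \emph{Virasoro module structure of local martingales of SLE variants}, arXiv:math-ph/0604047.

\bibitem{Lawler} G.~F.~Lawler, \emph{Conformally invariant processes in the plane}, Amer. Math. Soc., 2005.

\bibitem{Malgrange} B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1955--56), 271--355.

\bibitem{MS} J.~Miller and S.~Sheffield, \emph{Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees}, Probab. Theory Related Fields \textbf{169} (2017), 729--869.

\bibitem{RS61} H.~Reeh and S.~Schlieder, \emph{Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern}, Nuovo Cimento \textbf{22} (1961), 1051--1068.

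\bibitem{RS05} S.~Rohde and O.~Schramm, \emph{Basic properties of SLE}, Ann. of Math. \textbf{161} (2005), 883--924.

\bibitem{SW} O.~Schramm and D.~B.~Wilson, \emph{SLE coordinate changes}, New York J. Math. \textbf{11} (2005), 659--669.

\end{thebibliography}

\end{document}
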